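\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Forward-only gradients for noisy and dynamic hybrid quantum networks with parallel feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hybrid quantum networks are trained with the parameter-shift rule on quantum processors and with adjoint differentiation on simulators. The first costs order $M/\eps^2$ circuit runs for $M$ parameters at accuracy $\eps$. The second, like the faster quantum methods known for general circuits, has to undo gates, which noise and mid-circuit measurements prevent. We show that the gradient of any circuit of Pauli rotations and unknown channels can be estimated to root-mean-square error $\eps$ with $O(\sqrt M/\eps^3)$ runs, all of which go forward. Parallel copies of the circuit share a weak measurement at each gate, and feedback at a few random gates builds the state that backpropagation would have carried backward. Lower bounds show that no power law in $M$ and $\eps$ does better for $\eps\ge M^{-1/2}$, and that below this accuracy the parameter-shift rule is optimal. At fixed accuracy, coherent batches of $r$ runs give a cost of exactly order $M/r+\sqrt M$. On a simulator, the same idea needs $O(1/\eps^2)$ forward passes and two stored matrices, whatever the value of $M$.
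\end{abstract}

\begin{IEEEkeywords}
quantum machine learning, dynamic circuits, gradient estimation, parameter-shift rule, quantum feedback
\end{IEEEkeywords}

\section{Introduction}
Hybrid quantum machine learning feeds the features of a classical model into a variational circuit and trains the rotation angles by gradient descent. Recent designs make the circuit dynamic: qubits are measured midway, and the outcomes select later gates \cite{desh}. The QPIE network of Guo et al.\ \cite{guo} combines such circuits with transfer learning and parallel execution. To train it, they switch between the parameter-shift rule \cite{mitarai,schuld} on quantum processing units (QPUs) and adjoint differentiation \cite{jones} on GPU simulators.

Both methods have a weakness on circuits of this kind. The parameter-shift rule remains valid under noise and feedforward \cite{meyer,desh}, but it treats the $M$ angles one at a time. Adjoint differentiation recovers earlier states by undoing gates, and a channel cannot in general be undone. The quantum algorithms that beat the parameter-shift rule on general circuits also apply the circuit and its inverse coherently \cite{gaw,huggins,abbas,li}. For general circuits containing unknown channels, we know of no earlier method whose number of runs is sublinear in $M$.

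This paper gives such a method for both back ends, together with lower bounds (Table~\ref{tab}). Every derivative is an inner product with one vector of norm at most one. A small random sample of derivatives is enough to learn that vector while the circuit moves forward. On a QPU, the learning is done physically by measurement and feedback across parallel copies.

\begin{table}[t]
\centering
\caption{Cost of a full gradient. RMS is root-mean-square error. The shadow tomography row counts copies, each of which is acted on many times by the circuit and its inverse.}
\label{tab}
\footnotesize
\setlength{\tabcolsep}{3pt}
\begin{tabular}{lccc}
\toprule
Method & Runs & Error & Inverse\\
\midrule
Phase kickback \cite{gaw} & $\widetilde O(\sqrt M/\eps)$ & max & needed\\
Shadow tomography \cite{li} & $\mathrm{polylog}(M)/\eps^2$ & max & needed\\
Parameter shift & $O(M/\eps^2)$ & RMS & no\\
\midrule
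Theorem~\ref{thm:up} & $O(\sqrt M/\eps^3)$ & RMS & no\\
Theorem~\ref{thm:low}, $\eps\ge M^{-1/2}$ & $\Omega(\sqrt M/\eps^2+\eps^{-4})$ & RMS & no\\
Theorem~\ref{thm:low} & $\Omega(M/\eps^2)$ & max & no\\
\bottomrule
\end{tabular}
\end{table}

\section{Results}
After fixing the model, we present three results:
1) a QPU algorithm with a quadratic saving in $M$;
2) lower bounds that identify when a saving is possible and how much parallelism it takes;
3) a simulator algorithm whose number of passes does not depend on $M$.
The proofs are in Section~\ref{sec:methods}.

\subsection*{Circuits and access}
A finite-dimensional register starts in a state $\rho$. Stage $k=1,\dots,M$ applies $e^{-i\theta_kP_k/2}$, where $P_k$ is Hermitian and $P_k^2=1$, and then a channel $\Lambda_k$. The readout is the two-outcome measurement $(1\pm O)/2$ with $\|O\|\le1$. Let $f(\theta)$ be the mean of its $\pm1$ outcome. We fix $\theta$, write $g_k=\partial f/\partial\theta_k$, and measure error by
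\[
\err(\hat g)=\Big(\frac1M\sum_{k=1}^M(\hat g_k-g_k)^2\Big)^{1/2}.
\]

The register may hold classical bits, so the channels include noise, reset, mid-circuit measurement and feedforward. The QPIE gate whose axis is selected by a measured value $c$ has $P_k=\sum_c\ket c\bra c\otimes\sigma_c$ with $\sigma_c\in\{X,Y,Z\}$. Drawing a training example and encoding its pre-trained features can be part of $\rho$, so $f$ may be an average over a data set.

A \emph{run} is one independent pass of a fresh register through the stages and the readout. Between the $k$th rotation and $\Lambda_k$ the run is at \emph{port} $k$. There the algorithm may apply $P_k$, controlled by one of its own qubits, any number of times. It has no other access to the register and does not know $\rho$, $\Lambda_k$ or $O$. It may keep many runs open at once and perform arbitrary noiseless operations on its own qubits.

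Runs are grouped into \emph{batches}, between which only classical data pass. One batch may contain all the runs. Within a batch, the order in which runs are advanced and called is fixed beforehand, but the controls and the algorithm's own operations may depend on earlier outcomes.

Port calls can shift any angle: conjugating $e^{-itX/2}$ on a control in $\ket+$ by controlled-$P_k$ applies $e^{-itP_k/2}$. A \emph{parameter-shift run} shifts $\theta_k$ by $\pm\pi/2$ with a random sign and multiplies the readout by that sign. The result is a $\pm1$ variable with mean $g_k$, so $M\lceil\eps^{-2}\rceil$ such runs give $\E\err^2\le\eps^2$.

An algorithm \emph{succeeds} if, on every circuit, $\err\le\eps$ with probability at least $2/3$. Let $N(M,\eps)$ be the least number of runs for which some algorithm succeeds. Let $N_r(M,\eps)$ be the same number when batches have at most $r$ runs.

\subsection*{Gradients on a QPU}
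\begin{theorem}\label{thm:up}
For every $M$ and $0<\eps\le1$, there is an algorithm that achieves $\E\err^2\le\eps^2$ on every circuit with
\[
O(\sqrt M/\eps^3)
\]
runs in expectation. With batches of at most $r$ runs, it uses $O(M/(r\eps^6)+\sqrt M/\eps^3)$ runs in expectation. The same bounds hold for $N$ and $N_r$, respectively.
\end{theorem}

The constants do not depend on the dimension or on the channels. Each copy needs one ancilla. At each stage it uses two controlled-$P_k$ gates and $O(\log(M/\eps))$ further gates on average. The classical processing is a few arithmetic operations per stage.

For example, an estimate with $\|\hat g-g\|_2\le\|g\|_2/2$ is a descent direction. Given the scale of $\|g\|_2$, it now costs $O(M^2/\|g\|_2^3)$ runs, against $O(M^2/\|g\|_2^2)$ for the parameter-shift rule.

\subsection*{Limits of forward-only access}
\begin{theorem}\label{thm:low}
Let $0<\eps\le1/80$.
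\begin{itemize}
\item[(a)] $N_r=\Omega\big(M/(\eps^2+r\eps^4)\big)$ and $N=\Omega(\sqrt M/\eps^2)$.
\item[(b)] $N=\Omega(\min\{M/\eps^2,\eps^{-4}\})$.
\item[(c)] Achieving $\max_k|\hat g_k-g_k|\le\eps$ with probability $2/3$ takes $\Omega(M/\eps^2)$ runs, for any batch size.
\end{itemize}
Parts (b) and (c) hold even for algorithms that know everything except $O$ and have full control of the register before the readout.
\end{theorem}

Part (a) with $r=1$ shows that no method using one run at a time beats the parameter-shift rule in the worst case. Part (c) shows that Theorem~\ref{thm:up} cannot hold for the maximum error.

\begin{corollary}
Let $\eps\le1/80$.
\begin{itemize}
\item[(i)] For fixed $\eps$, $N_r=\Theta(M/r+\sqrt M)$.
\item[(ii)] $N=o(M/\eps^2)$ if and only if $\eps\sqrt M\to\infty$.
\item[(iii)] If $N=O(M^a\eps^{-b})$ throughout the range $\eps\ge M^{-1/2}$, then $M^a\eps^{-b}\ge\sqrt M/\eps^3$ throughout that range.
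\end{itemize}
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:up} with Theorem~\ref{thm:low}(a) for (i), and with Theorem~\ref{thm:low}(b) for (ii). For (iii), fixed $\eps$ forces $a\ge1/2$, and $\eps=M^{-1/2}$ forces $a+b/2\ge2$. For $\eps=M^{-x}$ with $0\le x\le1/2$,
\[
a+bx=(1-2x)a+2x(a+b/2)\ge\tfrac12+3x.\qedhere
\]
\end{proof}

\subsection*{Gradients on a simulator}
Call the propagation of one matrix through all stages, in exact arithmetic, a \emph{pass}.

\begin{theorem}\label{thm:sim}
A density-matrix simulator can achieve $\E\err^2\le\eps^2$ with at most $2\lceil\eps^{-2}\rceil+2$ forward passes in expectation. It keeps two matrices at a time and never applies the inverse or adjoint of a channel.
\end{theorem}

\section{Methods}\label{sec:methods}
We begin with the regression behind both algorithms, which proves Theorem~\ref{thm:sim}. We then describe and analyze its implementation on a QPU. Two families of hard circuits give the lower bounds.

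\subsection*{Learning the backward state forward}
Purify $\rho$ and write each channel as a unitary on the register and a fresh environment. Let $\psi$ be the initial vector of the register and all environments. We work in the frame that moves with this unitary circuit. An undisturbed run then stays in $\psi$, and $P_k$ and $O$ denote the Heisenberg-evolved operators. Differentiating gives
\begin{equation}\label{eq:g}
g_k=\bra\psi G_k\ket\psi=\re\langle\tau_k|\lambda\rangle,
\end{equation}
where
\[
G_k=\tfrac i2[P_k,O],\qquad \tau_k=P_k\psi,\qquad\lambda=iO\psi .
\]
Here $\|G_k\|\le1$, $\|\tau_k\|=1$ and $\|\lambda\|\le1$. Backpropagation carries $\lambda$ backward through the circuit. We replace it by a combination of vectors $\tau_j$ from earlier stages.

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Let $K=\min\{M,\lceil\eps^{-2}\rceil\}$ and $q=K/M$. Draw independent bits $b_k$ with mean $q$, and call $k$ an \emph{anchor} if $b_k=1$. Compute $g_k$ at each anchor with two shifted passes.

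Start with $z=0$. At stage $k$, predict $p_k=\re\langle\tau_k|z\rangle$. If $k$ is an anchor, output $g_k$ and add $(g_k-p_k)\tau_k$ to $z$. Otherwise output $p_k$. By \eqref{eq:g}, an update lowers $\|\lambda-z\|^2$ by exactly $(g_k-p_k)^2$. Hence $\sum_kb_k(g_k-p_k)^2\le1$. Since $b_k$ is independent of $p_k$,
\[
\E\sum_k(1-b_k)(g_k-p_k)^2\le\frac{1-q}{q}\le M\eps^2 .
\]

The environments need not be stored. In the laboratory frame, keep the register's state $\rho_k$ at port $k$ and the matrix $\Sigma=\tr_{\rm env}\ket z\bra\psi$. Then $p_k=\re\tr(P_k\Sigma)$, and an update adds $(g_k-p_k)P_k\rho_k$ to $\Sigma$. Both $z$ and $\psi$ meet each new environment in its initial state, so $\Sigma$ evolves by the same rotations and channels as $\rho_k$. This takes two more passes.
\end{proof}

\subsection*{Parallel feedback sweep}
A QPU cannot add vectors or read inner products without disturbance. We therefore store $z$, scaled by a small factor, in the $\ket1$ branch of an ancilla, and read it weakly across many copies. The feedback that learns $\lambda$ also corrects the errors that the measurements cause.

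Let $K=\lceil620/\eps^2\rceil$. If $K>M$, use the parameter-shift rule, whose cost is then $O(\sqrt M/\eps^3)$. Otherwise set
\begin{gather*}
q=K/M,\qquad\alpha=1/(8\sqrt K),\qquad\beta=20\alpha^2,\\
w=\lceil8\sqrt{MK}\rceil,\qquad T=16wK.
\end{gather*}
The \emph{pointer} is an integer register prepared with amplitudes $\varphi(x)=w^{-1/2}\cos(\pi x/2w)$ for $|x|<w$, and zero elsewhere. One attempt proceeds as follows.

\begin{enumerate}
\item Draw independent bits $b_k$ with mean $q$. For each anchor, average $K$ parameter-shift runs to get $\gamma_k\in[-1,1]$.
\item Start $T$ runs, each with an ancilla in $\ket0$, and set $A_0=0$. For $k=1,\dots,M$, bring all runs to port $k$ and do the following.
\begin{enumerate}
\item Apply controlled-$P_k$ from each ancilla to its run.
\item Coherently add to a fresh pointer the number of ancillas in $\ket+$. Measure the pointer, obtaining $J$. Put $y_k=2J/T-1$, and let $\hat g_k$ be $y_k/\alpha$ clipped to $[-1,1]$.
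\item If $b_k=1$ and $A_{k-1}\le\beta$, put $a_k=-\alpha(\hat g_k-\gamma_k)/6$. Otherwise put $a_k=0$. Apply $e^{-ia_kY}$ to every ancilla, and set $A_k=A_{k-1}+a_k^2$.
\item Repeat step (a).
\end{enumerate}
\item Accept and output $\hat g$ if $A_M\le\beta$. Otherwise start a new attempt.
\end{enumerate}

Conjugation by controlled-$P_k$ turns the ancilla operators $X$ and $Y$ into
\[
B_k=X\otimes P_k,\qquad H_k=Y\otimes P_k .
\]
For a one-copy operator $C$, let $\bar C$ be its average over the $T$ copies. Stage $k$ is thus a noisy measurement of $\bar B_k$, followed by $e^{-ia_kH_k}$ on every copy.

\subsection*{Error analysis}
The first two lemmas are versions of estimates in \cite{copw}. We include short proofs.

\begin{lemma}\label{lem:ptr}
After outcome $y_k$, the state is supported where $|\bar B_k-y_k|\le\alpha/\sqrt K$. Averaged over outcomes, the measurement maps a one-copy observable $C$ to $C+p(B_kCB_k-C)$, where $0\le p\le\alpha^2/M$.
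\end{lemma}
\begin{proof}
The Kraus operators are $\varphi(J-S)$ with $S=T(1+\bar B_k)/2$. The first claim follows from $2w/T=\alpha/\sqrt K$. The part of $C$ that commutes with $B_k$ is unchanged. The remaining part, $(C-B_kCB_k)/2$, changes $S$ by one, so it is multiplied by $\sum_x\varphi(x)\varphi(x+1)=\cos(\pi/2w)$. Thus $p=\sin^2(\pi/4w)\le w^{-2}\le\alpha^2/M$.
\end{proof}

\begin{lemma}\label{lem:fluc}
With $e=1-\ket\psi\bra\psi$,
\[
(\bar G_k-g_k)^2\preceq16(\bar e+1/T).
\]
\end{lemma}
\begin{proof}
The vector $\chi=(G_k-g_k)\psi$ is orthogonal to $\psi$ and has norm at most $1$. Write $G_k-g_k=L+L^\dagger+D$, where $L=\ket\psi\bra\chi$ and $D=e(G_k-g_k)e$. For a unit vector $\xi$, put $h=\bra\xi\bar e\ket\xi$. Since $L=Le$, $D=De$ and $\|D\|\le2$, the triangle and Cauchy--Schwarz inequalities give $\|\bar L\xi\|\le\sqrt h$ and $\|\bar D\xi\|\le2\sqrt h$. Different copies commute, so $[\bar L,\bar L^\dagger]\preceq1/T$ and $\|\bar L^\dagger\xi\|^2\le h+1/T$. Add the three norms.
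\end{proof}

We follow two potentials. On one copy and its ancilla, define
\begin{gather*}
n=\ket1\bra1\otimes1,\qquad m=\ket0\bra0\otimes e,\\
\Phi=n-\tfrac\alpha2\,Y\otimes O+\tfrac{\alpha^2}2 .
\end{gather*}
On a vector $\ket0\psi+\ket1u$ with $u$ small, $\Phi$ is approximately $\|u-\alpha\lambda/2\|^2$ plus a constant. The operator $m$ records how far the $\ket0$ branch has strayed from $\psi$.

\begin{lemma}\label{lem:one}
We have $\Phi\succeq n/2$. For real $a$ and $U=e^{-iaH_k}$,
\begin{align}
U^\dagger\Phi U&\preceq\Phi+a(B_k-\alpha G_k)+2a^2,\label{eq:phi}\\
U^\dagger mU&\preceq(1+a^2/\beta)(m+\beta n).\label{eq:m}
\end{align}
\end{lemma}
\begin{proof}
On a unit vector $\ket0u_0+\ket1u_1$, the mean of $\frac\alpha2Y\otimes O$ is at most $\alpha\|u_1\|\le(\|u_1\|^2+\alpha^2)/2$. This gives $\Phi\succeq n/2$.

Direct computation gives $i[H_k,n]=B_k$ and $i[H_k,Y\otimes O]=2G_k$. Also $\Phi$ is within norm $1$ of a scalar, so $\|[H_k,[H_k,\Phi]]\|\le4$. Taylor's theorem gives \eqref{eq:phi}.

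After $U$, the $\ket0$ component is $\cos a\,u_0-\sin a\,P_ku_1$. Its projection by $e$ has norm at most $\|eu_0\|+|a|\|u_1\|$. Cauchy--Schwarz gives \eqref{eq:m}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:up}]
Consider one attempt. For the analysis, draw $\gamma_k$ for every $k$, although only the anchors use it. Then $\E(\gamma_k-g_k)^2\le1/K$. The bit $b_k$ is independent of $\gamma_k$ and of the sweep up to and including the $k$th measurement.

Let $\avg\cdot$ denote the mean in the current state, conditioned on the classical variables so far, and let $\E$ average over those variables. Let $\Phi_*$ and $m_*$ be the largest values of $\E\avg{\bar\Phi}$ and $\E\avg{\bar m}$ at the start or after any measurement or feedback step. Initially $\avg{\bar\Phi}=\alpha^2/2$ and $\avg{\bar m}=0$.

\emph{The first potential.} By Lemma~\ref{lem:ptr}, each measurement raises $\E\avg{\bar\Phi}$ by at most $2\alpha^2/M$. For the feedback at an anchor, decompose
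\begin{align*}
\bar B_k-\alpha\bar G_k={}&(y_k-\alpha\gamma_k)+(\bar B_k-y_k)\\
&+\alpha(\gamma_k-g_k)+\alpha(g_k-\bar G_k).
\end{align*}
Clipping moves $y_k$ toward $\alpha\gamma_k$ without passing it, so $a_k(y_k-\alpha\gamma_k)\le-6a_k^2$. Bound each of the other three terms using $a_ku\le a_k^2+u^2/4$. By \eqref{eq:phi} and Lemma~\ref{lem:ptr}, the feedback changes $\avg{\bar\Phi}$ by at most
\[
-a_k^2+\frac{\alpha^2}4\Big[\frac1K+(\gamma_k-g_k)^2+\avg{(\bar G_k-g_k)^2}\Big].
\]
Since $1\otimes e\preceq n+m\preceq2\Phi+m$, Lemma~\ref{lem:fluc} bounds the expectation of the last term by $16(2\Phi_*+m_*+1/T)$.

Each stage is an anchor with probability $K/M$. Sum over the stages, using $K\alpha^2=1/64$ and $T\ge4K$. At every moment, with $A$ the current sum of the $a_k^2$,
\begin{equation}\label{eq:first}
\E\avg{\bar\Phi}+\E A\le4\alpha^2+(2\Phi_*+m_*)/16 .
\end{equation}
The term $4\alpha^2$ collects $\alpha^2/2$ from the start, $2\alpha^2$ from the measurements, $\alpha^2/2$ from the two $1/K$ terms and $\alpha^2$ from the $1/T$ term.

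\emph{The second potential.} Let $W_k=\prod_{j\le k}(1+a_j^2/\beta)^{-1}$. Since $|a_j|\le\alpha/3$, the stopping rule gives $A_M\le\beta+\alpha^2/9$. Hence $1\ge W_k\ge \exp(-A_M/\beta)\ge1/3$.

The weight $W_{k-1}$ is fixed before the $k$th measurement, so this measurement raises $\E[W_{k-1}\avg{\bar m}]$ by at most $\alpha^2/M$. By \eqref{eq:m}, the feedback and the change of weight to $W_k$ add at most $q\beta\,\E\avg{\bar n}\le2q\beta\Phi_*$. Summing gives
\begin{equation}\label{eq:second}
m_*\le3(\alpha^2+2K\beta\Phi_*)\le3\alpha^2+2\Phi_* .
\end{equation}

\emph{Closing the bounds.} By \eqref{eq:second}, the right side of \eqref{eq:first} is at most $\frac92\alpha^2+\Phi_*/4$. Both terms on its left are nonnegative. Therefore
\[
\Phi_*\le6\alpha^2,\qquad\E A_M\le6\alpha^2 .
\]
By Markov's inequality, the attempt is accepted with probability at least $0.7$.

\emph{From anchors to all stages.} Put
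\[
\tilde a_k=-\tfrac\alpha6(\hat g_k-\gamma_k)\,\mathbf 1[A_{k-1}\le\beta].
\]
Then $a_k=b_k\tilde a_k$, and $b_k$ is independent of $\tilde a_k$. Hence $\sum_k\E\tilde a_k^2=\E A_M/q\le6\alpha^2M/K$. On acceptance all the indicators equal $1$, so
\[
\E\big[\mathbf 1_{\rm accept}\err^2\big]\le\frac{2\cdot216}K+\frac2K=\frac{434}K .
\]
Conditioned on acceptance, $\E\err^2\le620/K\le\eps^2$. An attempt uses $T+K^2=O(\sqrt M K^{3/2})$ runs in expectation, because $K\le M$. The expected number of attempts is at most $1/0.7$. This proves the first bound.

\emph{Small batches.} Let $M'=\lfloor cr^2\eps^6\rfloor$, with the constant $c$ small enough that a sweep over at most $M'$ ports has $T\le r$. If $M'=0$, the parameter-shift rule meets the claimed bound. Otherwise split the ports into consecutive blocks of length $M'$, the last possibly shorter. Treat each block separately, regarding the other rotations as parts of $\rho$ and the channels. The expected cost is
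\[
O\Big(\Big\lceil\frac M{M'}\Big\rceil\frac{\sqrt{\min\{M,M'\}}}{\eps^3}\Big)
=O\Big(\frac M{r\eps^6}+\frac{\sqrt M}{\eps^3}\Big).
\]

Finally, run either algorithm at accuracy $\eps/3$ and stop it at nine times the bound on its expected cost. By Markov's inequality it fails with probability at most $2/9$. This gives the bounds on $N$ and $N_r$.
\end{proof}

\subsection*{Hard circuits with an unknown readout}
The lower bounds for RMS error use the following form of Assouad's method \cite{tsy}. Write TV for the total variation distance between an algorithm's outputs on two circuits.

\begin{lemma}\label{lem:test}
Draw $k$ uniformly. Given $k$, draw circuits $\mathcal C_0,\mathcal C_1$ whose $k$th derivatives differ by at least $20\eps$, and an independent fair bit $t$. Suppose that $\mathcal C_t$ is independent of $k$. Then every successful algorithm has $\E\,\mathrm{TV}(\mathcal C_0,\mathcal C_1)\ge1/4$.
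\end{lemma}
\begin{proof}
If $\err\le\eps$, at most a fraction $1/100$ of the coordinates have error $10\eps$ or more. On $\mathcal C_t$, coordinate $k$ therefore has such an error with probability at most $1/3+1/100$. No estimate is closer than $10\eps$ to both candidate values, so this probability is also at least $(1-\E\,\mathrm{TV})/2$.
\end{proof}

Take a register with basis $\ket0,\dots,\ket d$, where $d\le M$. Start it in $\ket0$, and use identity channels and $\theta=0$. Assign each stage an index $j(k)\in\{1,\dots,d\}$, as evenly as possible. Let $P_k$ swap $\ket0$ with $\ket{j(k)}$ and fix the other basis vectors. For $v\in\mathbb R^d$ with $\|v\|\le1$, put
\[
O_v=\sum_jv_j(\ell_j+\ell_j^\dagger),\qquad\ell_j=i\ket0\bra j .
\]
Then $\|O_v\|=\|v\|$, and \eqref{eq:g} gives $g_k=v_{j(k)}$.

Only the readout depends on $v$. Purify an algorithm with $N$ readouts, so that it applies $v$-independent isometries between them. Let $\nu_j(v)$ be the sum, over the readouts, of the squared norm of the component in which the register being read is in $\ket j$. Then $\sum_j\nu_j(v)\le N$.

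\begin{lemma}\label{lem:read}
Let $v_j=0$, $\|v\|^2\le1/2$ and $0<\delta\le1/2$. Let $v'$ be $v$ with its $j$th entry set to $\delta$. Then $\mathrm{TV}(v,v')\le4\delta\sqrt{\nu_j(v)}$.
\end{lemma}
\begin{proof}
For $o=\pm1$, let $E_o=(1+oO_v)/2$ and $E_o'=(1+oO_{v'})/2$. Put $\Pi=\ket j\bra j$ and $\kappa=\delta^2/(1-\|v\|^2)$, so that $\kappa\le2\delta^2\le1/2$. Define
\[
K_o=E_o^{1/2},\qquad\tilde K_o=K_o(1-\kappa\Pi)+\tfrac{o\delta}2K_o^{-1}\ell_j .
\]
We have $E_o\Pi=\Pi/2$ and $\bra0E_o^{-1}\ket0=2/(1-\|v\|^2)$. It follows that
\[
\tilde K_o^\dagger\tilde K_o=E_o'-\tfrac12\kappa(1-\kappa)\Pi\preceq E_o' .
\]
The readout consumes the register, so any Kraus operators with the right measurement elements give the same statistics. We may thus regard the $\tilde K_o$ as one branch of the readout for $v'$.

Let $V=\sum_o\ket{o,o}\otimes K_o$, with one copy of $o$ given to the algorithm. Define $\tilde V$ in the same way from $\tilde K_o$. Then $\tilde V=V(1-\kappa\Pi)+V_\perp$, where $V^\dagger V_\perp=0$ and $V_\perp^\dagger V_\perp=\kappa\Pi$.

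Let $\Psi$ and $\tilde\Psi$ be the algorithm's vectors when it uses $V$ and $\tilde V$, respectively, at every readout. Put $\Delta=\tilde\Psi-\Psi$. One readout changes $\|\Delta\|^2$ to
\begin{align*}
&\|\Delta-\kappa\Pi\tilde\Psi\|^2+\kappa\|\Pi\tilde\Psi\|^2\\
&\quad=\|\Delta\|^2-\kappa(1-\kappa)\|\Pi\tilde\Psi\|^2+2\kappa\re\bra\Psi\Pi\ket{\tilde\Psi}\\
&\quad\le\|\Delta\|^2+\tfrac\kappa{1-\kappa}\|\Pi\Psi\|^2 .
\end{align*}
At the end, $\|\Delta\|^2\le4\delta^2\nu_j(v)$. An output event with projector $Q$ has probability $\|Q\Psi\|^2$ under $v$, and at least $\|Q\tilde\Psi\|^2$ under $v'$. The first exceeds the second by at most $2\|\Delta\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}(b),(c)]
For (b), let $\delta=20\eps$ and $d=\min\{M,\lfloor1/(2\delta^2)\rfloor\}$. Draw $v$ uniformly from $\{0,\delta\}^d$, and form the pair in Lemma~\ref{lem:test} by setting $v_{j(k)}$ to $0$ and to $\delta$. Each index equals $j(k)$ with probability at most $2/d$. Conditioning on $v_j=0$ at most doubles the mean of $\nu_j$. Lemma~\ref{lem:read} and Jensen's inequality give
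\[
1/4\le4\delta\sqrt{4N/d},
\]
so $N=\Omega(d/\delta^2)$.

For (c), take $d=M$, $v=0$ and $\delta=3\eps$. Some $j$ has $\nu_j(0)\le N/M$. An algorithm with maximum error $\eps$ distinguishes $v$ from $v'$ with $\mathrm{TV}\ge1/3$. Lemma~\ref{lem:read} gives $N=\Omega(M/\eps^2)$.
\end{proof}

\subsection*{Hard circuits with fragile flags}
In the second family, probing a stage risks disabling the rest of the run. The register has a signal qubit in $\sqrt{1-s}\ket0+\sqrt s\ket1$ and $M$ flag qubits. For $x\in[-\frac12,\frac12]^M$, flag $k$ starts in
\[
R(x_k)\ket0=\sqrt{\tfrac{1+x_k}2}\,\ket0+\sqrt{\tfrac{1-x_k}2}\,\ket1,
\]
where $R$ is a real rotation. The channel $\Lambda_k$ \emph{closes} flag $k$ by applying $R(x_k)^\dagger$ to it. The generator $P_k$ acts as $Z$ on flag $k$ if the signal is $1$ and all earlier flags are $0$. Otherwise it acts as the identity. We take $\theta=0$ and $O=-Y$ on the signal.

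Shifting $\theta_k$ by $t$ multiplies the overlap of the two signal branches by $1-itx_k/2+O(t^2)$. Hence
\begin{equation}\label{eq:flagg}
g_k=\sqrt{s(1-s)}\,x_k .
\end{equation}

\begin{lemma}\label{lem:flag}
Let $\Psi(x)$ be the purified final state of a batch of $r$ runs, and let $\mu=rs$. Then
\[
\sum_k\|\partial\Psi/\partial x_k\|^2\le44\mu(1+\mu).
\]
\end{lemma}
\begin{proof}
Fix $x$ and the algorithm. We may assume that it completes every run. Allow run $i$ its own signal probability $s_i\in[0,1]$, and put $\mu=\sum_is_i$. By the product rule, $\partial\Psi/\partial x_k=\sum_i\eta_{ik}$, where $\eta_{ik}$ differentiates only the preparation and the closing of flag $k$ in run $i$.

\emph{Single terms.} Differentiating the preparation multiplies the flag by
\[
D=\mathrm{diag}\Big(\frac1{2(1+x_k)},\frac{-1}{2(1-x_k)}\Big).
\]
Every operation before the closing commutes with $D$. So $\eta_{ik}$ is obtained by inserting
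\[
\Gamma=R^\dagger DR+(\partial R^\dagger)R
\]
just after the closing. Each summand has norm at most $1$, and $\Gamma\ket0=\partial(R^\dagger R)\ket0=0$. Thus $\|\eta_{ik}\|^2$ is at most four times the probability that this flag closes to $1$.

A flag can close to $1$ only if the signal is $1$ and all earlier flags closed to $0$, since otherwise no port call affects it. The signal and the closed flags keep their values until the readout. These events are therefore disjoint within a run, and
\begin{equation}\label{eq:eta}
\sum_k\|\eta_{ik}\|^2\le4s_i .
\end{equation}

\emph{Cross terms.} Let $\zeta_{jk}$ be the sum of $\eta_{ik}$ over the runs $i$ that close flag $k$ before run $j$ does. Let $\zeta_{\infty k}=\partial\Psi/\partial x_k$ be the full sum. Expanding in the order of closing gives
\[
\|\zeta_{jk}\|^2\le\sum_i\big(\|\eta_{ik}\|^2+2|\langle\zeta_{ik}|\eta_{ik}\rangle|\big).
\]
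Evaluate the inner product just after run $i$ closes flag $k$, since the later evolution is a common isometry. At that time $\eta_{ik}$ lies in the subspace where signal $i$ is $1$. The projector onto this subspace commutes with all earlier operations and insertions. Consequently
\[
|\langle\zeta_{ik}|\eta_{ik}\rangle|\le\sqrt{s_i}\,\|\zeta^{(i)}_{ik}\|\,\|\eta_{ik}\|,
\]
where the superscript means that $s_i$ has been replaced by $1$.

Let $C$ be the supremum of $\sum_k\|\zeta_{jk}\|^2/(1+\mu)^2$ over all $(s_1,\dots,s_r)$ and all $j\in\{1,\dots,r,\infty\}$. It is finite by \eqref{eq:eta}. Replacing one $s_i$ by $1$ raises $\mu$ by at most $1$. Cauchy--Schwarz over the pairs $(i,k)$, together with \eqref{eq:eta}, now gives
\begin{equation}\label{eq:self}
\sum_k\|\zeta_{jk}\|^2\le4\mu+4\sqrt C\,\mu(2+\mu).
\end{equation}
Both $4\mu$ and $\mu(2+\mu)$ are at most $(1+\mu)^2$. Hence $C\le1+4\sqrt C$, so $\sqrt C\le5$. Substitute this in \eqref{eq:self} with $j=\infty$.
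\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}(a)]
Take $s=3200\eps^2\le1/2$. Let $I_k(x)$ be the classical Fisher information about $x_k$ in the algorithm's whole record. Any measurement of a pure state $\Psi$ has Fisher information at most $4\|\partial\Psi/\partial x_k\|^2$ \cite{bc}. Conditional Fisher information adds over batches. Lemma~\ref{lem:flag} therefore gives, for $N$ runs,
\[
\sum_kI_k(x)\le176\,sN(1+sr).
\]

Draw $x$ uniformly from the cube. Form a pair by setting $x_k$ to $u$ and to $u+1/2$, with $u$ uniform in $[-1/2,0]$. By \eqref{eq:flagg}, the derivatives differ by at least $\frac12\sqrt{s/2}=20\eps$. For this pair, $\mathrm{TV}\le\frac12\int_{-1/2}^{1/2}\sqrt{I_k}\,dx_k$. Lemma~\ref{lem:test} and Jensen's inequality give
\[
1/4\le\tfrac12\sqrt{176\,sN(1+sr)/M}.
\]
This is the bound on $N_r$. Setting $r=N$ gives $sN=\Omega(\sqrt M)$.
\end{proof}

\section{Related Work}
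Without inverses, the standard tools are parameter shifts \cite{mitarai,schuld,meyer,desh} and random directional derivatives \cite{coyle}. They use one run at a time, so Theorem~\ref{thm:low}(a) applies to them with $r=1$. Faster rules exist for special circuit structures \cite{bowles,ker}.

With inverses, phase kickback needs $\widetilde O(\sqrt M/\eps)$ circuit calls \cite{gaw,huggins}. Abbas et al.\ \cite{abbas} reduced backpropagation to shadow tomography and proved a single-copy lower bound. A bound for few-copy measurements is reported in \cite{senge}. Shadow tomography now needs only $\mathrm{polylog}(M)/\eps^2$ copies \cite{jhl,grewal}, even in polynomial time \cite{li}. These guarantees are stronger than ours for circuits that can be inverted. This includes known noiseless dynamic circuits, if their measurements are deferred and kept coherent. Theorem~\ref{thm:low}(c) shows that such guarantees do not extend to forward-only access. Tang and Wright \cite{tw} proved that amplitude estimation likewise depends on inverses.

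The closest measurement technique is that of Sinha \cite{sinha} and of Chen, O'Donnell, Pelecanos and Wright \cite{copw}. The latter estimate $M$ successive observables from $O(\sqrt M/\eps^2)$ copies. We take from them the cosine pointer and the counting of excitations, which goes back to Pickl \cite{pickl}. Their algorithm does not give gradients in our setting, because $G_k$ depends on channels that the run has not yet reached. Li \cite{li} combines weak measurement with feedback to control a sum of squared errors, but needs coherent access to all the observables on the same state. Measurement-based feedback itself is standard \cite{wm}.

The update in Theorem~\ref{thm:sim} is Kaczmarz's method \cite{kacz}. Its loss bound is classical \cite{clw}, and random anchors follow label-efficient prediction \cite{cls}. What we add is its use on the tangent vectors of an irreversible circuit, and a physical implementation that tolerates its own back-action. For exact classical derivatives, checkpointing has logarithmic overhead in both time and memory \cite{griewank}. Among the lower bounds, Lemma~\ref{lem:read} adapts the damping argument of Regev and Schiff \cite{rs}, and the flags are modeled on bomb testing \cite{lin,nagaj}.

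\section{Discussion}
We have replaced both branches of the gradient selection in \cite{guo} by methods that work through noise and mid-circuit measurements. There are three contributions.
1) On a QPU, parallel feedback lowers the cost from $O(M/\eps^2)$ to $O(\sqrt M/\eps^3)$ runs.
2) Lower bounds determine the optimal power law, the accuracy at which a saving begins, and the value of parallelism at fixed accuracy.
3) On a simulator, $O(1/\eps^2)$ forward passes suffice with two stored matrices.

The results are asymptotic and the constants are large. We report no experiments and make no claim about classification accuracy. The circuit may be arbitrarily noisy, but the added ancilla and pointer operations are assumed ideal. The estimator is in general biased. At fixed relative error it saves runs only when $\|g\|_2\gg1$, so it does not cure barren plateaus. Theorem~\ref{thm:low}(a) is proved for port access, not for unrestricted control of the register.

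Our upper and lower bounds agree at fixed $\eps$ and for $\eps=O(M^{-1/2})$. In between they differ by a factor of order $\min\{1/\eps,\eps\sqrt M\}\le M^{1/4}$. Whether $O(\sqrt M/\eps^2+\eps^{-4})$ runs always suffice remains open.

\end{document}
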